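\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbf P}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Floer trajectories and stabilizing frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

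\begin{abstract}
We give a short proof of the theorem of Charest--Woodward that generic domain-dependent almost complex structures define Floer cohomology, over the rational Novikov field, for graphs of Hamiltonian diffeomorphisms and for suitable fixed loci of anti-symplectic involutions. Their Donaldson hypersurfaces are replaced by a finite list of test integrals, and their inductive choice of coherent perturbations by a single formula. The proof uses no virtual technique, and the symplectic class need not be rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer \cite{floer} associated to a pair of Lagrangian submanifolds a complex generated by Hamiltonian chords, whose differential counts pseudoholomorphic strips. On a general compact symplectic manifold a generic almost complex structure does not suffice to define the count. Strips can degenerate to configurations containing multiply covered spheres or disks, and these persist in families of excess dimension.

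One remedy is a theory of virtual fundamental classes. Such theories were developed by Fukaya--Ono \cite{fo} and Liu--Tian \cite{lt}, and for Lagrangians by Fukaya--Oh--Ohta--Ono \cite{fooo,anti}. Later versions use implicit atlases (Pardon \cite{pardon}), polyfolds (Filippenko--Wehrheim \cite{fw}) or global Kuranishi charts (Bai--Xu \cite{bx}, Rabah \cite{rabah}). The last two works reach integer coefficients, which we do not attempt.

A second remedy keeps the Cauchy--Riemann equation and lets the almost complex structure depend on a marked domain. Cieliebak--Mohnke \cite{cm} mark a curve at its intersections with a Donaldson hypersurface, and Charest--Woodward \cite{cw} built Floer cohomology in this way. Most of the length of that construction is due to the hypersurface. It must avoid the Lagrangians and respect the involutions, tangencies to it must be excluded, and different hypersurfaces must be compared, a delicate step revisited by Woodward--Xu \cite{wx}. Here we obtain the main theorem of \cite{cw} with no hypersurface.

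Let $(X,\omega)$ be a compact symplectic manifold. A \emph{brane} is a compact Lagrangian with a grading, an orientation and a relative spin structure. As usual the two branes of a pair have the same background class. The following definition is taken from \cite{cw}.

\begin{definition}\label{adm}
A brane $L$ is \emph{admissible} if it is presented in one of two ways:
\begin{enumerate}
\item[(a)] $X=Y^-\times Y$ and $L$ is the graph of a Hamiltonian diffeomorphism $\Psi$ of $Y$; or
\item[(b)] $L$ is the fixed locus of a given anti-symplectic involution $\iota$, its Maslov numbers are divisible by $4$, and its relative spin structure is $\iota$-relative in the sense of \cite{anti}.
\end{enumerate}
\end{definition}

Let $\Lambda$ be the field of series $\sum a_iq^{\lambda_i}$ with $a_i\in\Q$, $\lambda_i\in\R$ and $\lambda_i\to\infty$. Let $CF(L_0,L_1)$ be the $\Lambda$-vector space on the set $\cI$ of chords of a non-degenerate Hamiltonian.

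\begin{theorem}\label{main}
Let $L_0,L_1$ be admissible branes. There is a Fr\'echet space of domain-dependent almost complex structures with a comeager subset on which the following hold.
\begin{enumerate}
\item[(a)] The moduli space $\ol\M_{\le1}$ of perturbed Floer trajectories of expected dimension at most one is a cell complex, finite below each energy level, with a rational fundamental class in relative homology. Moreover
\[ \partial[\ol\M_1]=[\M_0\times_{\cI}\M_0]. \]
\item[(b)] The Floer coboundary operator is well defined and has square zero.
\item[(c)] Its cohomology $HF(L_0,L_1)$ is independent of all choices and is invariant under Hamiltonian isotopy of either brane.
\item[(d)] For the diagonal $\Delta\subset Y^-\times Y$ we have $HF(\Delta,\Delta)\cong H^*(Y;\Lambda)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{cw} without the standing rationality assumptions of that paper. As there, domains carry auxiliary markings determined by the map. Our markings are different, and we do not compare the two chain complexes.

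The proof has three ingredients. First, we mark a curve with \emph{frames}: parametrized disks in the domain on which certain integrals of the map vanish. A rescaling argument shows that finitely many integrals detect every bubble, whatever its energy. Frames may appear and disappear along a family, so each enters with a cutoff. Second, the perturbation is one explicit sum \eqref{formula} over ordered sets of frames. It is automatically compatible with bubbling and breaking, and any two perturbations can be joined by a convex combination. Third, we double strips to real cylinders. The reflection of a disk bubble then becomes a reparametrization, under which the perturbation is already invariant.

Several ideas are borrowed. Cieliebak--Mohnke \cite{cm} introduced the ordering of auxiliary markings with weights $1/n!$, and built coherent perturbations from cutoff functions of cross ratios; theirs is the closest earlier scheme. Our weighted graphs are the branched one-manifolds of \cite{fo,lt} and Salamon \cite{sal}. Slices defined by integrals were used by Siebert \cite{siebert}, and the rescaling argument is Brody's \cite{brody}. The doubling of Hamiltonians is due to Lu; see Bai--Shelukhin--Wang--Xu \cite{bswx}. Cancellation of disk bubbles by reflection comes from Solomon \cite{solomon} and \cite{anti}. The circle action that proves (d) goes back to Floer, and is used in this generality in \cite{fo,lt}. The results we quote are the classical ones stated in Section \ref{classical} and the linear gluing estimates stated in Section \ref{gluing}.

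\section{Floer trajectories}

This section rewrites strips as real cylinders and records the standard facts that we need.

\subsection{Real cylinders}

In case (a) of Definition \ref{adm}, $L$ is the fixed locus of the anti-symplectic involution $(x_1,x_2)\mapsto(\Psi^{-1}x_2,\Psi x_1)$. So $L_0,L_1$ are always the fixed loci of involutions $\iota_0,\iota_1$. Put
\[ \X=(\R\times X)/\bigl((t,x)\sim(t+2,\iota_1\iota_0x)\bigr),\qquad \sigma(t,x)=(-t,\iota_0x). \]
This is a symplectic fiber bundle over $\R/2\Z$, with vertical tangent bundle $V$. The involution $\sigma$ acts by $\iota_0$ on the fiber $t=0$ and by $\iota_1$ on the fiber $t=1$. Let $Z=\C/2i\Z$, with coordinate $z=s+it$. A strip $\R\times[0,1]\to X$ with boundary on $L_0,L_1$ is the same as a map $u:Z\to\X$ covering $t$ with $u(\bar z)=\sigma u(z)$.

A \emph{tree curve} $C$ consists of a \emph{principal component} $Z$ and finitely many \emph{bubbles} $C_\alpha=\C\cup\{\infty\}$ forming a rooted tree. The point $\infty\in C_\alpha$ is attached to a point $z_\alpha$ in the affine part ($Z$ or $\C$) of its parent $C_{\alpha'}$, and the attaching points are distinct. We extend $s,t$ to $C$ by making them constant on bubbles. We require $C$ to carry an anti-holomorphic involution $z\mapsto\bar z$ extending the conjugation of $Z$. A bubble preserved by it is called \emph{real}; it is the double of a disk bubble.

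A \emph{nodal strip} is a continuous map $u:C\to\X$ covering $t$, smooth on each component, with $u(\bar z)=\sigma u(z)$. Isomorphisms commute with the involutions, are affine on bubbles, and are translations in $s$ on $Z$. Note that $z\mapsto-z$ is an allowed reparametrization of a real bubble, although it exchanges the two halves.

\subsection{Floer's equation}\label{classical}

Fix a $\sigma$-invariant function $H$ on $\X$ whose chords from $L_0$ to $L_1$ are non-degenerate. Every Hamiltonian isotopy is generated by a Hamiltonian vanishing near $t=0,1$, and such a Hamiltonian extends $\sigma$-invariantly. Let $R=\partial_t+X_H$, where $\omega(X_H,\cdot)=-dH$. Let $J(z)$, $z\in C$, be compatible complex structures on $V$ with $J(\bar z)=-\sigma_*J(z)$. Writing $\partial_1,\partial_2$ for the partial derivatives in an affine coordinate, Floer's equation is
\begin{equation}\label{floer}
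\partial_1u+J(z)(\partial_2u-R(u))=0\ \text{ on }Z,\qquad \partial_1u+J(z)\partial_2u=0\ \text{ on bubbles}.
\end{equation}
The principal component is \emph{stationary} if $\partial_1u=0$ on $Z$. For a solution with limits $x_\pm\in\cI$, the energy $E(u)=\frac12\int_C|\partial_1u|_J^2$ equals the topological quantity
\[ A(u)=\tfrac12\int_Cu^*\omega+\int_0^1\bigl(H(x_-)-H(x_+)\bigr)dt. \]
We write $D$ for the linearization of \eqref{floer} with $J$ held fixed, acting on real sections. We write $N(u)$ for the number of bubbles, and
\[ \ind(u)=\ind(D|_Z)+\sum_\alpha c_1(u|_{C_\alpha}), \]
where the sum is over all bubbles of $C$.

A \emph{broken} nodal strip is a finite sequence of nodal strips with matching limits. A sequence $u_\nu$ of strips \emph{converges} to it if there are affine maps $T_{\alpha,\nu}$ from the affine parts of its components to $Z$, compatible with conjugation, such that:
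\begin{itemize}
\item on the principal components they are translations in $s$, drifting apart in the given order, and for bubbles $T_{\alpha',\nu}^{-1}T_{\alpha,\nu}\to z_\alpha$;
\item $u_\nu\circ T_{\alpha,\nu}\to u|_{C_\alpha}$ locally uniformly away from the nodes;
\item the remaining necks and ends are uniformly close to the values at the nodes, or to the chords.
\end{itemize}
For nodal $u_\nu$ this is required component by component. We use the following facts.

\smallskip\noindent
(Fredholm theory \cite{ms,sal,rs}) If $J$ is independent of $s$ near the ends, finite energy solutions converge exponentially to chords, and $D$ is Fredholm on each component. It is invertible at a stationary strip. At a constant bubble with constant $J$ it is onto, with kernel the constants. A solution of $D^*\eta=0$ on a connected surface that vanishes on an open set is zero.

\smallskip\noindent
(Gromov--Floer compactness \cite{ms,sal}) If the almost complex structures converge in $C^\infty$, a sequence of solutions of bounded energy has a subsequence converging to a stable limit, which is unique up to isomorphism. The convergence is $C^\infty$ away from the nodes and preserves $A$ and $\ind$. The analysis of bubbles is local on $Z$, and that of breaking involves only the necks.

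\smallskip\noindent
(Orientations \cite[Chapter 8]{fooo}, \cite[Section 12]{seidel}) After a choice of sign for each chord, the brane structures orient $\det D$ continuously over all smooth strips and disks. These orientations are compatible with gluing at chords and at boundary nodes. If the branes are equal and $H$ is a small autonomous Morse function on them, gradient lines receive their Morse-theoretic signs.

\smallskip
Admissibility enters only through the next lemma. The \emph{flip} of a disk $w:\mathbb H\cup\{\infty\}\to X$ with boundary on $L$ is $w'(z)=\iota w(-\bar z)$. On doubles it is the reparametrization $z\mapsto-z$.

\begin{lemma}\label{flip}
If $L$ is admissible, the flip $\det D_w\to\det D_{w'}$ preserves orientation.
\end{lemma}

\begin{proof}
For an $\iota$-relative spin structure the sign is $(-1)^{\mu(w)/2}$, by the computation on determinant lines that proves \cite[Theorem 1.1]{anti}. (Pinch off a sphere; the flip conjugates a complex virtual vector space of dimension $\mu(w)/2$.) This settles case (b). In case (a) we may take $L=\Delta$ and $J$ split. Then $w(z)=(v(\bar z),v(z))$ for a sphere $v$ in $Y$, we have $D_w\cong D_v$, and $w'$ corresponds to $v(-z)$. The rotations $v(e^{i\theta}z)$ connect the flip to the identity through isomorphisms of determinant lines.
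\end{proof}

\section{Coherent perturbations}

We now introduce the markings, and then the almost complex structures that depend on them.

\subsection{Stabilizing frames}

Let $\DD\subset\C$ be the open unit disk. A \emph{test} is a compactly supported smooth function $\rho:\DD\times\X\to\R^4$. Given a nodal strip $u$ and an affine map $\phi(\zeta)=a\zeta+b$, $a\in\C^*$, from $\C$ to the affine part of a component, put
\[ F(\phi)=\int_\DD\rho\bigl(\zeta,u(\phi(\zeta))\bigr)\,d^2\zeta. \]
The affine group has real dimension four. The \emph{Jacobian} at $\phi$ is the absolute value of the Jacobian determinant of $\psi\mapsto F(\phi\circ\psi)$ at the identity. On a bubble, the \emph{strength} $\tau(\phi)$ is the Jacobian. On $Z$ it is the Jacobian times $\kappa(|a|)$, where $\kappa$ is a fixed smooth cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$.

\begin{definition}
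Fix a finite set of tests. A \emph{frame} of $u$ is a pair $(\rho,\phi)$, usually written $\phi$, with $F(\phi)=0$ and $\tau(\phi)>1$. It is \emph{active} if $\tau(\phi)>2$.
\end{definition}

Frames are carried along by isomorphisms, and each embeds $\DD$ in its component. Constant bubbles and stationary components have no frames, since their Jacobians vanish.

\begin{lemma}[Continuity of frames]\label{cont}
\begin{enumerate}
\item[(a)] There is a neighborhood of the identity, independent of $u$, that contains $\phi^{-1}\phi'$ for no two distinct frames $\phi,\phi'$ of the same test and component.
\item[(b)] Let $\delta>0$. If two continuous maps on the same domain are sufficiently $C^0$-close, each frame of one with $\tau\ge1+\delta$ is close to a unique frame of the other. That frame and its strength are smooth functions of the map in the $C^0$ norm, with uniformly bounded derivatives.
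\item[(c)] Suppose $u_\nu$ converges to $u$. Each frame $\phi$ of $u$ is the limit of a unique sequence of frames $\phi_\nu$ of $u_\nu$, in the sense that $T_{\alpha,\nu}^{-1}\phi_\nu\to\phi$, and the strengths converge. Each sequence of frames of $u_\nu$ has a subsequence converging to a zero of $F$ with $\tau\ge1$ on some component of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi$ near the identity,
\[ F(\phi\circ\psi)=|\psi'|^{-2}\int_\DD\rho\bigl(\psi^{-1}(\zeta),u(\phi(\zeta))\bigr)\,d^2\zeta. \]
No derivative in $\psi$ falls on $u$. So this expression is smooth jointly in $\psi$ and $u\circ\phi\in C^0$, with derivatives bounded independently of $u$ and $\phi$. It also converges in $C^\infty$, as a function of $\psi$, whenever $u\circ\phi$ converges almost everywhere. Since the Jacobian at a frame exceeds $1$, the inverse function theorem applies with uniform constants. This gives (a), (b) and the first assertion of (c).

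For the second, it suffices to show that $T_{\alpha,\nu}^{-1}\phi_\nu$ subconverges for some $\alpha$. If not, a subsequence of the disks $\phi_\nu(\DD)$ shrinks to a point of the limit curve or escapes into a neck or an end. Then $u_\nu\circ\phi_\nu$ converges almost everywhere to a constant or to a piece of a stationary strip. So the Jacobians tend to zero, a contradiction.
\end{proof}

\begin{lemma}[Finiteness of frames]\label{finite}
The number of frames of $u$ is bounded in terms of any bound $E\ge\int_C|\partial_1u|^2$.
\end{lemma}

\begin{proof}
At a frame the differential of $F$ has a uniformly bounded inverse. Evaluating it on the translation corresponding to $\partial_1$ gives
\[ \int_{\phi(\DD)}|\partial_1u|\ge c_1|a| \]
for a constant $c_1>0$. Put $c_2=c_1/4\pi$ and $M=4E/c_1$, and let
\[ \Omega_\phi=\{z\in\phi(\DD): c_2\le|a|\,|\partial_1u(z)|\le M\}. \]
The points of $\phi(\DD)$ violating the lower bound contribute at most $c_1|a|/4$ to the integral. Those violating the upper bound contribute at most $|a|E/M=c_1|a|/4$. Hence $\int_{\Omega_\phi}|\partial_1u|^2\ge c_1c_2/2$.

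If $z\in\Omega_\phi$, then $|b-z|<|a|$ and $|a|$ is determined by $|\partial_1u(z)|$ up to the factor $M/c_2$. So $\phi$ lies in a left translate of a fixed compact subset of the affine group. By Lemma \ref{cont}(a), each point lies in boundedly many sets $\Omega_\phi$. Summing over $\phi$ gives the bound.
\end{proof}

\begin{lemma}[Existence of frames]\label{exist}
Let $\mathcal K$ be a $C^\infty_{loc}$-compact set of maps from $\C$ to a compact manifold, each an immersion at $0$. There is a finite set of tests on that manifold with the following property. For every map that is $C^0$-close on $2\DD$ to a member of $\mathcal K$, some test has a zero $\phi$ with Jacobian greater than $2$ and $|a|<2$.
\end{lemma}

\begin{proof}
Embed the manifold in Euclidean space and let $w\in\mathcal K$. Let $\xi_1,\dots,\xi_4$ be the images under $dw$ of the vector fields $1,i,\zeta,i\zeta$. They are linearly independent over $\R$ near $0$. With $\beta\ge0$ a bump function at $0$, put
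\[ \rho_j(\zeta,x)=M\beta(\zeta)\langle x-w(\zeta),\xi_j(\zeta)\rangle. \]
For the map $w$, the identity is a zero of $F$, and the differential there is $M$ times a positive definite Gram matrix. For large $M$ the Jacobian exceeds $2$. This persists for nearby maps, as in Lemma \ref{cont}(b), and finitely many such neighborhoods cover $\mathcal K$.
\end{proof}

\subsection{Coherent perturbations}

Polar decomposition assigns to each metric $g$ on $V$ a compatible complex structure $\mathsf J(g)$. Fiberwise $\mathsf J$ is a submersion, because it is equivariant for the symplectic group, which acts transitively on the target.

A \emph{base datum} consists of $H$, a finite set of tests, a $\sigma$-invariant metric $g_0$ on $V$, and symmetric forms $g_1,\dots,g_m$ on $V$. The forms must be so small that the metrics
\begin{equation}\label{metric}
g(y,y')=g_0+\sum_j\tanh(y_j)\,g_j+\sum_j\tanh(y'_j)\,\sigma^*g_j,\qquad y,y'\in\R^m,
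\end{equation}
are uniformly positive. The structures $J_{y,y'}=\mathsf J(g(y,y'))$ then form a $C^\infty$-precompact family.

\begin{definition}\label{stabilizing}
A base datum is \emph{stabilizing} if
\begin{enumerate}
\item[(i)] $g_1,\dots,g_m$ span the symmetric forms at every point;
\item[(ii)] every non-constant $J_{y,y'}$-holomorphic sphere in a fiber has an active frame; and
\item[(iii)] every non-stationary finite energy solution on $Z$ with $J=J_{0,0}$ has an active frame.
\end{enumerate}
\end{definition}

\begin{proposition}\label{stabexist}
Any $H$ and $g_0$ extend to a stabilizing base datum.
\end{proposition}

\begin{proof}
Choose small forms satisfying (i). Each sphere in (ii) has an affine reparametrization $w$ with $|\partial_1w|\le1=|\partial_1w(0)|$.

For the solutions in (iii), $\sup|\partial_su|$ is bounded below by some $\delta>0$. Indeed, if it is small then all the paths $u(s,\cdot)$ lie near chords, hence near a single chord, and so $E(u)=A(u)=0$. Let the supremum be attained at $z_0$. Put $w(\zeta)=u(z_0+r\zeta)$ with $r=\min(\frac18,1/\sup|\partial_su|)$. Then $|\partial_1w|\le1$ and $|\partial_1w(0)|\ge\min(1,\delta/8)$.

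By elliptic estimates, the closure of the set of all these maps $w$ is compact in $C^\infty_{loc}$. Each member has $\partial_1w(0)$ vertical and non-zero. Either it is holomorphic in a fiber, or $\partial_2w$ has a non-zero $t$-component. In both cases it is an immersion at $0$. Now apply Lemma \ref{exist}.
\end{proof}

Let $\cQ$ be the Fr\'echet space of smooth maps $\C\to\R^m$ vanishing outside $\DD$. For $Q\in\cQ$ and a frame $\phi$, regard $Q\circ\phi^{-1}$ as a continuous function on $C$. It is zero on the rest of the component of $\phi$, and constant on every other component. The space of perturbations is
\[ \cP=\prod_{1\le i\le k<\infty}\cQ,\qquad P=(P_{k,i}). \]
Fix a bounded smooth function $\chi$ that vanishes on $(-\infty,2]$ and is positive elsewhere. For a totally ordered finite set of frames, with $s_\phi=s(\phi(0))$, define
\begin{equation}\label{formula}
y=\sum_{k\ge1}\ \sum_{\phi_1<\dots<\phi_k}\gamma(s_{\phi_1},\dots,s_{\phi_k})\prod_{l=1}^k\chi(\tau(\phi_l))\ \sum_{i=1}^kP_{k,i}\circ\phi_i^{-1},
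\end{equation}
where $\gamma(s_1,\dots,s_k)=\exp\bigl(-\sum_{i<l}(s_i-s_l)^2\bigr)$. Finally put
\[ J(z)=J_{y(z),\,y(\bar z)}. \]
This depends only on the marked domain, that is, on $C$ with its ordered disks and their strengths. It satisfies $J(\bar z)=-\sigma_*J(z)$ and is natural under isomorphisms. A base datum together with $P\in\cP$ is a \emph{Floer datum}.

\begin{lemma}[Coherence]\label{coherence}
Collect terms in \eqref{formula} to write $y=\sum_\phi Q_\phi\circ\phi^{-1}$ with $Q_\phi\in\cQ$.
\begin{enumerate}
\item[(a)] Inactive frames, and their places in the order, affect neither $y$ nor its first variation.
\item[(b)] If there are $n$ active frames, the map $P\mapsto(Q_\phi)_{\phi\ \mathrm{active}}\in\cQ^n$ is onto.
\item[(c)] If ordered frames converge to frames on a broken nodal strip, the $Q_\phi$ converge to the coefficients computed separately on each piece with the induced order.
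\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\chi$ and its derivative vanish on $(-\infty,2]$. (b) Exactly one tuple of length $n$ has a non-zero coefficient. So varying $P_{n,i}$ changes the coefficient of the $i$-th active frame arbitrarily and changes no other. (c) The factor $\gamma$ is translation invariant, and tends to zero on any tuple that meets two pieces.
\end{proof}

\subsection{Perturbed Floer trajectories}

Fix a number $c\in(\frac32,2)$, to be chosen generically in Section \ref{fund}. Call a frame \emph{marked} if $\tau>c$.

\begin{definition}
A \emph{level} is a finite energy nodal strip, with a total order on its marked frames, that solves \eqref{floer} for the resulting $J(z)$. It must also be stable: each constant bubble has at least two children, and a stationary principal component has at least one. A level with $n$ marked frames has \emph{weight} $1/n!$. A \emph{trajectory} is a finite sequence of levels with matching limits, and its weight is the product of their weights.
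\end{definition}

Trajectories converge if the maps converge and, for large $\nu$, the orders agree on the continuations of the marked frames of each level of the limit.

\begin{lemma}\label{detect}
For a level of a stabilizing datum, each non-constant bubble or its conjugate carries an active frame. The principal component is stationary or carries an active frame.
\end{lemma}

\begin{proof}
If neither a bubble nor its conjugate has an active frame, then $y(z)$ and $y(\bar z)$ are constant on it, and (ii) of Definition \ref{stabilizing} applies. If $Z$ has no active frame, then $y=0$ on $Z$, and (iii) applies.
\end{proof}

\section{Transversality and compactness}

\subsection{Transversality}

Fix a tree with involution. Consider the Banach manifold of attaching points and real $W^{l,p}$ maps on the components, with $p>2$, with given limiting chords and without matching conditions. By Lemmas \ref{cont}(b) and \ref{finite}, near a level all frames with $\tau\ge\frac32$ belong to finitely many smooth families. Once these families are ordered, \eqref{floer} defines a smooth section of the usual Banach bundle. Its linearization in the map differs from $D$ by an operator of finite rank. The matching conditions at the nodes are of class $C^{l-1}$.

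A level is \emph{regular} if the linearization of the equation together with the matching conditions is onto. By elliptic regularity this does not depend on $l$.

\begin{theorem}[Transversality]\label{trans}
Fix a stabilizing base datum. For $P$ in a comeager subset of $\cP$, every level is regular, and the solutions near $u$ with the same tree and order form, modulo isomorphism, a manifold of dimension
\begin{equation}\label{dim}
\ind(u)-1-N(u)\ge0.
\end{equation}
\end{theorem}

\begin{proof}
We first show that the linearization is onto when $P$ is allowed to vary. The attaching points will be kept fixed. Let $\cY$ be the space of sums $\sum Q_\phi\circ\phi^{-1}$ over the active frames, with arbitrary $Q_\phi\in\cQ$. A variation $\xi$ of the map moves the frames and changes their strengths. By Lemma \ref{coherence}(a), the resulting variation of $y$ lies in $\cY$. By Lemma \ref{coherence}(b), every element of $\cY$ is produced by a variation of $P$. So the dependence of the frames on the map can be cancelled, and it suffices to show that
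\begin{equation}\label{universal}
(\xi,\hat y)\longmapsto\Bigl(D\xi+B\hat y,\ \bigl(\xi_\alpha(\infty)-\xi_{\alpha'}(z_\alpha)\bigr)_\alpha\Bigr),\qquad\hat y\in\cY,
\end{equation}
is onto, where $B$ is the derivative of the equation in $y$.

We solve from the root outwards, treating a component together with its conjugate. At each step we must solve the equation on the component and, if it is a bubble, prescribe $\xi_\alpha(\infty)$. For a stationary principal component or a constant bubble, $D$ alone does this.

Otherwise, by Lemma \ref{detect}, we may assume that the component has an active frame $\phi$. Since its Jacobian is non-zero, there is a small open set $U\subset\phi(\DD)$ on which $\partial_1u\ne0$, containing no node and disjoint from its conjugate. Any $\hat y$ compactly supported in $U$ lies in $\cY$ and affects only this component and its conjugate. The forms $g_j$ span, $\mathsf J$ is a submersion, and variations of a compatible complex structure can move the image of a non-zero vector in any direction \cite[Lemma 3.2.2]{ms}. Hence $B\hat y|_U$ is an arbitrary compactly supported section.

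The operator $D$ remains Fredholm on sections with $\xi_\alpha(\infty)=0$. An element $\eta$ annihilating its image and all these $B\hat y$ vanishes on $U$, and solves $D^*\eta=0$ on the affine part of the component. By unique continuation $\eta=0$. This completes the step, so \eqref{universal} is onto.

Now let $(u,P)$ be a solution. A finite-dimensional space $\mathcal V\subset\cP$ of variations suffices for surjectivity, at $(u,P)$ and nearby. Since Fredholm maps are locally proper, $(u,P)$ has a closed neighborhood in the space of solutions on which this holds and which projects properly to $\cP$. The set of $P'$ over which this neighborhood contains an irregular solution is closed. By Sard's theorem, with $l$ large compared with the index, it meets each translate of $\mathcal V$ in a null set. So it is nowhere dense. Countably many such neighborhoods cover the solutions, for all trees and orders.

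It remains to count dimensions. Let $\dim X=2d$. A real bubble adds $d+c_1$ to the index and $1$ for its attaching point. It subtracts $d$ for the matching condition and $2$ for its reparametrizations, so its net contribution is $c_1-1$. A conjugate pair contributes twice as much. Translation subtracts $1$. By stability, the Lie algebra of reparametrizations injects into the kernel of the linearization, which gives the inequality.
\end{proof}

\subsection{Compactness}

\begin{theorem}[Compactness]\label{compact}
For any Floer datum, a sequence of trajectories with a fixed number of components and bounded energy has a subsequence converging to a trajectory. The limit has the same value of $A$ and the same index.
\end{theorem}

\begin{proof}
We may work component by component, so assume that the domains are $Z$. By Lemma \ref{finite}, after passing to a subsequence each $u_\nu$ has exactly $n$ frames $\phi_{1,\nu},\dots,\phi_{n,\nu}$, ordered in the same way. Their coefficients $Q_{i,\nu}$ are bounded in a finite-dimensional subspace of $\cQ$, so we may assume that they converge.

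Let $\bar\phi(\zeta)=\ol{\phi(\bar\zeta)}$. Over a small disk $U\subset Z$ consider the maps
\[ z\longmapsto\bigl(z,\ (\phi_{i,\nu}^{-1}z)_i,\ (\bar\phi_{i,\nu}^{-1}z)_i,\ u_\nu(z)\bigr)\in U\times(\mathbb{CP}^1)^{2n}\times X. \]
They have bounded area. Each $Q_{i,\nu}$ is a smooth function on $\mathbb{CP}^1$, so they are pseudoholomorphic for a $C^\infty$-convergent sequence of tame structures on this fixed target. The usual bubbling analysis therefore applies. Outside $n$ intervals of bounded length in $s$ the equation is unperturbed, so the usual analysis of breaking applies as well.

We obtain a broken limit in which each $\phi_{i,\nu}$ converges to an affine map to some component. By uniqueness of limits it inherits a real structure. Each limiting disk has strength at least $1$, so its component and the conjugate component are neither constant nor stationary. Hence the limit is stable as a map to $\X$. By Lemma \ref{cont}(c) all its frames are among the limiting disks, and the limiting disks that are not marked are inactive. By Lemma \ref{coherence}(a) and (c), each level solves the equation for the induced order.
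\end{proof}

\subsection{Tubular neighborhoods}\label{gluing}

For a regular level without bubbles, the linearization is joined to $D$ by scaling its finite rank term to zero. This orients the moduli space, and gives each level of index one a sign $\sgn(u)$.

\begin{theorem}[Tubular neighborhoods]\label{glue}
Let $u$ be a trajectory of index two whose levels are regular and have no frame of strength exactly $c$.
\begin{enumerate}
\item[(a)] Suppose $u=(u',u'')$ has two levels and no bubbles. Then its punctured neighborhood consists of one half-open arc for each shuffle of the two orders. With the usual convention, each arc induces the boundary sign $\sgn(u')\sgn(u'')$.
\item[(b)] Suppose $u$ has one level and one bubble, which is necessarily real. Then its punctured neighborhood consists of two half-open arcs, which induce opposite boundary signs.
\end{enumerate}
\end{theorem}

\begin{proof}
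In case (a) fix a shuffle. In case (b) choose the half of the bubble that is to be glued to the side $0\le t\le1$, and use translation to fix the position of the node. We show that each choice gives exactly one arc.

The remaining reparametrizations form a two-dimensional group: the two translations in (a), and the maps $z\mapsto az+b$ with $a>0$, $b\in\R$ in (b). Kill them by two integral slice conditions, of the same form as $F=0$. By regularity, the linearization at $u$ with these conditions added is invertible.

For small $r>0$ let $u_r$ be the preglued real map. In (a) the neck has length $1/r$. In (b) it is $\{zz'=r\}$, with metric $|dz|$ where $|z|\ge|z'|$ and $|dz'|$ elsewhere. Let $W_r$ and $L_r$ be the resulting $W^{1,p}$ and $L^p$ spaces. By Lemma \ref{cont}, the marked frames of maps $C^0$-close to $u_r$ are the continuations of those of $u$, so they are ordered. By Lemma \ref{coherence}(c), the structure $J$ of $u_r$ converges uniformly to that of $u$. The standard gluing analysis (\cite[Section 3]{sal}, \cite[Chapter 10]{ms}), which concerns only the local operator $D$, gives the following with constants independent of $r$.
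\begin{enumerate}
\item[(G1)] $\|\xi\|_{C^0}\le C\|\xi\|_{W_r}$. In (b), the oscillation of $\xi$ on $\{|z|,|z'|\le\delta\}$ is at most $C\delta^{1-2/p}\|\xi\|_{W_r}$.
\item[(G2)] The map $u_r$ solves \eqref{floer} up to an error that tends to zero in $L_r$.
\item[(G3)] The index of $D$ at $u_r$ is $\ind(u)$. For a fixed compact set $K$ disjoint from the neck,
\[ \|\xi\|_{W_r}\le C\bigl(\|D\xi\|_{L_r}+\|\xi\|_{C^0(K)}\bigr). \]
\end{enumerate}
(In (a), the estimate in (G3) expresses the invertibility of $D$ at the chord. In (b), one inverts $\bar\partial$ on the two halves of the neck by the Cauchy transforms in $z$ and $z'$, and expands the holomorphic remainder in a Laurent series.)

Let $\cF_r(\xi)$ be the full equation at $\exp_{u_r}\xi$, together with the slice conditions. Its linearization $d\cF_r(0)$ has index zero. We claim that it has a uniformly bounded inverse. If not, there are $\xi_r$ of norm one with $d\cF_r(0)\xi_r\to0$ along a sequence $r\to0$. A subsequence converges away from the node, weakly and locally uniformly, and in (b) the limit satisfies the matching condition by (G1). The non-local terms are finitely many integrals of $\xi_r$ against bounded functions, so they pass to the limit. The limit therefore lies in the kernel of the linearization at $u$, and is zero. Then the non-local terms tend to zero, and (G3) gives $\|\xi_r\|\to0$, a contradiction.

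The equation is affine in the first derivatives of $\xi$. Its coefficients are smooth in $\xi(z)$, $y(z)$ and $y(\bar z)$, and $y$ is smooth in $\xi\in C^0$ by Lemma \ref{cont}(b). So for $C^0$-small $\xi$ we have
\begin{align*}
\|d\cF_r(\xi)-d\cF_r(0)\|&\le C\|\xi\|_{W_r},\\
\|\cF_r(\xi)-\cF_r(0)-d\cF_r(0)\xi\|&\le C\|\xi\|_{C^0}\|\xi\|_{W_r}.
\end{align*}
By the first estimate and (G2), Newton's method gives a unique $W_r$-small zero, which depends continuously on $r$ and tends to $0$. By the second, every $C^0$-small zero satisfies $\|\xi\|_{W_r}\le C\|\cF_r(0)\|$, and so is this one.

Conversely, take a solution on $Z$ close to $u$ that induces our choices. The maps $T_\alpha$ can be adjusted uniquely so that the slice conditions hold. This determines $r$ continuously and exhibits the solution as a $C^0$-small zero of $\cF_r$. So the solutions form one arc. Different shuffles give different orders. The two halves in (b) give different arcs, because an automorphism of $u$ preserving the order fixes a frame on the bubble and is trivial. No other nodal trajectory is close to $u$, since $u$ is isolated in its stratum.

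The linear gluing of determinant lines is continuous as the finite rank terms are scaled to zero. So the signs are given by the usual rules, which proves (a). In (b) the rule involves the orientations of $\det D$ for the strip and for the disk, of $TL$ at the node, of the boundary line, and of the Lie algebra spanned by $z\partial_z$ and $\partial_z$. Changing the half flips the disk. By Lemma \ref{flip} this preserves all these orientations except the last. The last is reversed, since $z\mapsto-z$ fixes $z\partial_z$ and negates $\partial_z$.
\end{proof}

\section{Floer cohomology}

In this section we fix a stabilizing base datum and a perturbation $P$ as in Theorem \ref{trans}, and prove parts (a) and (b) of Theorem \ref{main}.

\subsection{Fundamental classes}\label{fund}

Let $\M_0$ and $\ol\M_1$ be the spaces of isomorphism classes of trajectories of index one and two. By \eqref{dim}, an element of $\M_0$ is a single level without bubbles. An element of $\ol\M_1$ is a single level without bubbles, or is one of the two kinds in Theorem \ref{glue}. The topological energy $A$ is locally constant. By Theorem \ref{compact}, $\M_0$ is finite and $\ol\M_1$ is compact below each energy level.

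The solutions of index at most two lie in countably many arcs and countably many isolated configurations. On each arc the relevant strengths are finitely many smooth functions. By Sard's theorem we may choose $c$ to be a regular value of all these functions, and not the strength of any frame of an isolated configuration. A \emph{wall} is a point of $\ol\M_1$ at which some frame has strength $c$.

\begin{theorem}[Boundary of the fundamental class]\label{boundary}
Below each energy level $\ol\M_1$ is a finite graph. Let $[\ol\M_1]$ be the sum of its oriented edges with their weights, and let $[\M_0]=\sum\sgn(u)\wt(u)\,u$. Then $[\ol\M_1]$ is a cycle relative to the broken trajectories, and its boundary is $[\M_0\times_\cI\M_0]$, the product of two copies of $[\M_0]$ over $\cI$.
\end{theorem}

\begin{proof}
Take a point with domain $Z$ and $n$ marked frames. Since $c<2$, its order determines the equation for all nearby maps, and the nearby solutions form one oriented arc. If the point is not a wall, this arc is a neighborhood in $\ol\M_1$.

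Suppose it is a wall. On a given side of it the number of marked frames is a constant $n'\ge n$. The additional frames are inactive and can be inserted into the order in $n'!/n!$ ways. So that side consists of $n'!/n!$ half-arcs, each of weight $1/n'!$. The total weight on each side is $1/n!$, and the wall contributes nothing to the boundary.

At a trajectory with a real bubble, Theorem \ref{glue}(b) gives two half-arcs of equal weight and opposite sign. These also contribute nothing.

At a broken trajectory $(u',u'')$ with $n'$ and $n''$ marked frames, Theorem \ref{glue}(a) gives the contribution
\[ \binom{n'+n''}{n'}\frac{\sgn(u')\sgn(u'')}{(n'+n'')!}=\sgn(u')\wt(u')\cdot\sgn(u'')\wt(u''). \]
In every case a neighborhood is a finite star. A compact Hausdorff space with this property is a finite graph.
\end{proof}

\subsection{Floer operator}

Define
\begin{equation}\label{differential}
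\partial\langle x_+\rangle=\sum_{x_-}\ \sum_{u\in\M_0(x_+,x_-)}\sgn(u)\wt(u)\,q^{A(u)}\langle x_-\rangle.
\end{equation}
The coefficients lie in $\Lambda$, since $\M_0$ is finite below each energy level, and $\partial$ has degree one. By Lemma \ref{coherence}(a), the total contribution of a map is an average over the orderings of its active frames. So it does not depend on $c$, nor on marking further frames that do not enter the equation.

\begin{theorem}
The operator $\partial$ satisfies $\partial^2=0$.
\end{theorem}

\begin{proof}
Fix $x_\pm$ and a value of $A$. By Theorem \ref{boundary}, the corresponding coefficient of $\partial^2$ is the sum of the coefficients of the boundary of a finite one-chain. This sum is zero.
\end{proof}

\section{Relative invariants}

In this section we compare different data and then compute the case of the diagonal. Call a Floer datum \emph{good} if all its levels have positive index, those of index one are regular and have no bubbles, and $\partial^2=0$. The data of the previous section are good. A good datum need not be stabilizing.

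\subsection{Continuation maps}

We use two operations on data.

\smallskip\noindent
(Mixing) Given several data and a partition of unity $\beta_i(s)$, constant near each end, take the union of their sets of tests. Use the Hamiltonian $\sum\beta_iH^i$ and the metric $\sum\beta_ig^i(z)$. Here $g^i(z)$ is the metric that the $i$-th datum computes from the frames of its own tests, with the induced order. The result again has the form \eqref{metric}, with $y=(y^1,y^2,\dots)$ and with forms depending on $s$. Mixing a datum with itself changes nothing.

\smallskip\noindent
(Adding a free term of amplitude $\mu$) Append small forms that span at every point, and set the new components of $y$ equal to zero. The resulting family of almost complex structures is still precompact. So, as in Proposition \ref{stabexist}, we can append tests for which Definition \ref{stabilizing}(ii) holds. Add to $y$ the sum \eqref{formula}, taken over all frames, with $\gamma=\mu\exp(-\sum s_i^2)$ and with a new $P$ having values in all components of $y$. Finally add $\mu h$ to the Hamiltonian, where $h$ is a $\sigma$-invariant function on $\R\times\X$ supported in $|s|\le1$.

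\smallskip
Let $\bP_0,\bP_1$ be good data. A \emph{continuation datum} $\bP_{01}$ is obtained by mixing them, so that $\bP_0$ is used for $s\ll0$ and $\bP_1$ for $s\gg0$, and adding a free term of amplitude $1$.

Given continuation data $\bP_{01},\bP_{12},\bP_{02}$, a \emph{homotopy datum} is the following family over $\lambda\in[0,\infty)$. Mix $\bP_{02}$, the translate of $\bP_{01}$ centered at $s=-\lambda$, and the translate of $\bP_{12}$ centered at $s=\lambda$, with coefficients
\[ 1-\vartheta(\lambda),\qquad\vartheta(\lambda)\beta(s),\qquad\vartheta(\lambda)(1-\beta(s)). \]
Here $\vartheta(0)=0$, $\vartheta=1$ for $\lambda\ge1$, and $\beta$ decreases from $1$ to $0$ on $[-1,1]$. Then add a free term of amplitude $\lambda e^{-\lambda}$, with forms, tests and $(P,h)$ independent of $\lambda$. If $\bP_0=\bP_2$, we also allow $\bP_{02}$ to be $\bP_0$ itself.

A trajectory now has one \emph{distinguished} level, which solves the $s$-dependent equation, may be stationary, and is not taken modulo translation. It is preceded and followed by levels for the Floer data at the two ends. At $\lambda=\infty$ there are two distinguished levels, for $\bP_{01}$ and $\bP_{12}$, possibly separated by levels for $\bP_1$.

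\begin{proposition}\label{param}
For a comeager set of free terms $(P,h)$, all distinguished levels are regular, where for a homotopy we take $0<\lambda<\infty$. They form strata of dimension $\ind(u)-N(u)$ for a continuation datum, and $\ind(u)+1-N(u)$ for a homotopy. Theorems \ref{compact} and \ref{glue} hold for these trajectories. In the latter, index two is replaced by expected dimension one, and the case $\lambda=\infty$ is included in (a).
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{trans}, the variation of $y$ caused by $\xi$ still lies in $\cY$. Since $\mu>0$, the free term produces all of $\cY$. Bubbles are treated as before. On the principal component we use variations of $h$ in place of frames. They give an arbitrary inhomogeneous term on a small open set, so the same unique continuation argument applies.

For compactness, $E(u)-A(u)=\frac12\int_Z\partial_sH$ is uniformly bounded. A free term tends to zero on any level that drifts away from its center, and that of the homotopy tends to zero as $\lambda\to0$ or $\lambda\to\infty$. So the limiting levels solve the stated equations.

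In the gluing proof we impose slice conditions only on components that have reparametrizations. If $\lambda$ is finite it is an additional unknown, and at $\lambda=\infty$ it is the gluing parameter. A real node on a distinguished level is kept in place by translating the datum, and the amount of translation is another unknown. These finitely many unknowns are adjoined to $\xi$, and the estimates are unchanged.
\end{proof}

For a regular continuation datum define
\[ \Phi_{01}:CF(\bP_1)\to CF(\bP_0) \]
by the formula \eqref{differential}, summing over trajectories of index zero. For regular data these are single levels without bubbles. They are finite in number below each value of $A$.

\subsection{Gluing laws and homotopies}

\begin{theorem}\label{functor}
The maps $\Phi_{01}$ are chain maps, and $\Phi_{01}\Phi_{12}$ is chain homotopic to $\Phi_{02}$. If $\bP_0=\bP_2$, it is chain homotopic to the identity.
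\end{theorem}

\begin{proof}
Consider the moduli spaces of expected dimension one, with $c$ generic. The data at the ends are good, so Proposition \ref{param} leaves only the following degenerations: one real bubble on the distinguished level, or one Floer level of index one at either end. For a homotopy there are also the rigid solutions for $\bP_{02}$ at $\lambda=0$, and the pairs of rigid solutions for $\bP_{01},\bP_{12}$ at $\lambda=\infty$. The solutions at $\lambda=0$ are regular, so they are boundary points by the implicit function theorem.

As in Theorem \ref{boundary}, each of these spaces is a finite weighted graph below each value of $A$, and walls and real bubbles contribute nothing to its boundary. Frames belonging to tests that a level does not use only subdivide its weight. With the usual sign conventions, the remaining boundary terms give
\[ \partial\Phi_{01}=\Phi_{01}\partial,\qquad\Phi_{01}\Phi_{12}-\Phi_{02}=\partial K+K\partial, \]
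where $K$ counts the solutions of index $-1$ for the homotopy.

If $\bP_0=\bP_2$, take $\bP_{02}=\bP_0$. Since this datum is good, its only solutions of non-positive index are the stationary strips. These are regular and have no frames, so they define the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Theorem \ref{functor}, $\Phi_{01}$ and $\Phi_{10}$ induce inverse isomorphisms in cohomology. The gluing law, with $\Phi_{01}$ and $\Phi_{12}$ held fixed, shows that the map induced by $\Phi_{02}$ does not depend on the continuation datum. So the cohomologies of all good data, for all $H$, are canonically isomorphic.

Let $\Psi_t$ be a Hamiltonian isotopy from the identity, constant near $t=0,1$. The brane $\Psi_1(L_1)$ has the involution $\Psi_1\iota_1\Psi_1^{-1}$. The map $(t,x)\mapsto(t,\Psi_tx)$ on $[0,1]\times X$ extends to a $\sigma$-equivariant isomorphism between the bundles $\X$ of the two pairs. It carries a good datum for $(L_0,L_1)$ to a good datum for $(L_0,\Psi_1(L_1))$, with a different Hamiltonian, and identifies the two complexes. The same argument applies to $L_0$.
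\end{proof}

\subsection{Floer cohomology for the diagonal}

Let $L_0=L_1=\Delta$. Nodal strips then have the form $u(z)=(v(\bar z),v(z))$ with $v:C\to Y$. We construct a good datum that is invariant under rotation of $Z$.

Choose a compatible structure $J^Y$ on $Y$, with metric $g^Y$, and a function $f$ such that $(f,g^Y)$ is Morse--Smale. Take
\[ H=\epsilon(f\oplus f),\qquad g_0=g^Y\oplus g^Y,\qquad g_j=0\oplus g_j^Y, \]
where the $g_j^Y$ are small and span. For small $\epsilon$ the chords are the critical points of $f$. Use tests that depend only on $\zeta$ and the second factor of $X$. Then the frames depend only on $v$, and \eqref{floer} becomes Floer's equation for $v$, with Hamiltonian $\epsilon f$ and a structure $J^Y_{y(z)}$. This equation is invariant under the group $\R\times S^1$ of translations of $Z$.

\begin{lemma}\label{morse}
The tests and $\epsilon$ can be chosen so that every non-constant $J_y^Y$-holomorphic sphere has an active frame, and every finite energy solution $v:Z\to Y$ with $y=0$ either has an active frame or is a gradient line. Gradient lines have no frames and are regular.
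\end{lemma}

\begin{proof}
We first show that for some $\delta\in(0,1)$, a solution with $\epsilon\le\delta$ and $|dv|\le\delta$ is independent of $t$. Put $\xi=\partial_tv$ and let $\nabla$ be a Hermitian connection. Differentiating the equation in $t$ gives $|\nabla_s\xi+J^Y\nabla_t\xi|\le C\delta|\xi|$. Integration by parts, with a curvature term bounded by $C\delta^2\|\xi\|_{L^2}^2$, gives
\[ \|\nabla_t\xi\|_{L^2}\le C\delta\|\xi\|_{L^2}. \]
Each loop $v(s,\cdot)$ lies in a chart, in which $\xi$ has mean zero. So $\|\xi\|_{L^2}\le C\|\nabla_t\xi\|_{L^2}$, and $\xi=0$ if $\delta$ is small.

Apply Lemma \ref{exist} to the maps $w:\C\to Y$ that are holomorphic for a structure in the closure of $\{J^Y_y\}$ and satisfy $|dw|\le1$ and $|dw(0)|\ge\delta/8$. This handles the spheres. Now take solutions with $\epsilon\to0$ and $\sup|dv|\ge\delta$, and rescale them at a maximum of $|dv|$ by the factor $\min(\frac18,1/\sup|dv|)$. They subconverge to one of the maps $w$. So for small $\epsilon$ all such solutions have active frames.

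For a gradient line $F$ is invariant under translation in $t$, so there are no frames. Expand the linearized operator in Fourier modes in $t$, as in \cite{sz}. It is invertible on the non-zero modes for small $\epsilon$. On the zero mode it is the Morse operator, which is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Apply the proof of Theorem \ref{trans} to stable nodal cylinders $v$ in $Y$, now with no involution. Lemma \ref{morse} takes the place of Lemma \ref{detect}, and on a principal component without active frames $D$ is already onto. So for generic $P$ all these cylinders are regular. Modulo reparametrization of the bubbles they form manifolds of dimension $\ind(v)-2N(v)$.

Unless $v$ is a gradient line without bubbles, the group $\R\times S^1$ acts on this manifold locally freely. Hence $\ind(v)\ge2$.

Given a level $u$, collapse the components on which $v$ is constant and unstable. They carry no frames, so the result is a stable solution in $Y$ of the same index. It has a bubble whenever $u$ does. Thus the levels of index at most one are exactly the gradient lines of index one. These are regular, have weight one and carry their Morse signs, and
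\[ A(u)=2\epsilon\bigl(f(x_-)-f(x_+)\bigr). \]
After multiplying each generator $x$ by $q^{2\epsilon f(x)}$, the Floer complex becomes the Morse complex of $f$ over $\Lambda$. In particular the datum is good. By Theorem \ref{functor} it computes $HF(\Delta,\Delta)$, which is therefore $H^*(Y;\Lambda)$.
\end{proof}

\begin{corollary}
A non-degenerate Hamiltonian diffeomorphism $\Psi$ of a compact symplectic manifold $Y$ has at least $\dim H^*(Y;\Q)$ fixed points.
\end{corollary}

\begin{proof}
With $H=0$, the fixed points generate the complex of the pair $(\Delta,(1\times\Psi)\Delta)$. By parts (c) and (d) of Theorem \ref{main}, its cohomology is $H^*(Y;\Lambda)$.
\end{proof}

\end{document}
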